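\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\F}{\vec{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\title[A phase transition for orientations]{Counting orientations of random graphs: a phase transition for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_k(G)$ be the number of orientations of $G$ with no directed cycle of length $k\geq3$. We prove that $D_k(G(n,p))$ undergoes a phase transition when $d=n^{k-2}p^{k-1}$ reaches $2^{k-1}-1$. Up to this point we determine $\log D_k(G(n,p))$ asymptotically and show that almost all of these orientations are quasirandom. Immediately beyond it, their number exceeds the same formula by an exponential factor, and almost all of them are correlated with a linear order of the vertices. Furthermore, $\log D_k(G(n,p))=\Theta(np^{-1/(k-2)}+n\log n)$ for all $p$ with $d\geq1$.
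\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a family $\F$ of oriented graphs, let $D(G,\F)$ count the orientations of $G$ in which no member of $\F$ appears. We write $D_k(G)$ when $\F$ consists of the directed cycle of length $k$, and we call the orientations counted by $D_k(G)$ \emph{valid}. The \emph{bias} of an orientation is the maximum, over all linear orders of $V(G)$, of the proportion of forward edges minus the proportion of backward edges. Logarithms are natural, and a.a.s.\ means with probability tending to $1$.

Erd\H{o}s~\cite{Er} asked for the maximum of $D(G,\F)$ over $n$-vertex graphs. For large $n$, it was found by Alon and Yuster~\cite{AY} for a tournament and by Buci\'c, Janzer and Sudakov~\cite{BJS} for a directed odd cycle. For the strongly connected tournaments of a given order it is known for every $n$, by work of Ara\'ujo, Botler and Mota~\cite{ABM} and of Botler, Hoppen and Mota~\cite{BHM}. In all these results the large extremal graphs are Tur\'an graphs, none of whose orientations is excluded.

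One would also like to know how many orientations survive when the constraints are really present, and what they look like. Allen, Kohayakawa, Mota and Parente~\cite{AKMP} began this study for the random graph $G(n,p)$. The best estimate so far is due to Collares, Kohayakawa, Morris and Mota~\cite{CKMM} for $k=3$ and to Campos, Collares and Mota~\cite{CCM} in general.

\begin{theorem}\label{thm:known}
Let $k\geq3$ and $p\gg n^{-(k-2)/(k-1)}$. A.a.s.\ $\log D_k(G(n,p))$ is within a polylogarithmic factor of $np^{-1/(k-2)}$.
\end{theorem}

The problems of removing such factors and of describing a typical valid orientation were raised in~\cite[Section~7]{CKMM}. Moreover, Theorem~\ref{thm:known} leaves out the critical window $n^{k-2}p^{k-1}\to d\in(0,\infty)$, in which an edge lies in $d$ cycles of length $k$ on average. We show that there is a phase transition inside this window and we locate it exactly. Put
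\[
 c_k=2^{k-1}-1\qquad\text{and}\qquad \varphi(d)=\log2+\frac dk\log\bigl(1-2^{1-k}\bigr).
\]
We prove in Theorem~\ref{thm:main} that, for $d\leq c_k$, a.a.s.
\begin{equation}\label{eq:formula}
 \log D_k(G(n,p))=\bigl(\varphi(d)+o(1)\bigr)\,pn^2/2,
\end{equation}
and almost all valid orientations have bias $o(1)$. For $d$ in an interval immediately above $c_k$, there are exponentially more valid orientations than~\eqref{eq:formula} predicts, and almost all of them have bias bounded away from $0$. For example, forbidding cyclic triangles starts to produce a global ranking of the vertices exactly at $p=\sqrt{3/n}$.

We also remove the polylogarithmic factors from Theorem~\ref{thm:known}. In Theorem~\ref{thm:order} we show that a.a.s.
\[
 \log D_k(G(n,p))=\Theta\bigl(np^{-1/(k-2)}+n\log n\bigr)\qquad\text{for } n^{-(k-2)/(k-1)}\leq p\leq1.
\]

We remark that~\eqref{eq:formula} is what one would get if the cycles were directed independently of each other. The same expression is the first moment estimate for random not-all-equal $k$-SAT, where for large $k$ the second moment method succeeds far beyond $c_k$~\cite{AM}. The earlier transition here is caused by the vertices of $G$, which have no counterpart in a random formula. The closest result that we know in such a window is by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS}. They found the logarithmic probability that $G(n,c/\sqrt n)$ is triangle-free for small $c$, and showed that a transition occurs without locating it.

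In Section~\ref{sec:models} we bound the number of orientations with a given large-scale structure. Section~\ref{sec:window} contains the lower bounds and the proof of the main result, and Section~\ref{sec:dense} deals with larger $p$. Open problems are in Section~\ref{sec:open}, and two calculations are left to the Appendix.

\section{Dense models of orientations}\label{sec:models}

In this section and the next, $k\geq3$ and $d>0$ are fixed, $n^{k-2}p^{k-1}\to d$, $G=G(n,p)$ and $M=pn^2/2$. A \emph{cycle} always has length $k$. We write $\|\cdot\|$ for the $L^2$-norm with respect to the uniform probability measure, and
\[
\cut f=n^{-2}\max_{A,B\subseteq[n]}\Big|\sum_{x\in A,\,y\in B}f(x,y)\Big|.
\]
A.a.s.\ $G$ has $(1+o(1))M$ edges, $(d/k+o(1))M$ cycles and maximum degree at most $2np$, and $\cut{p^{-1}1_G-1}=o(1)$.

For $r\in\{1,2\}$, an \emph{$r$-orientation} is an $r$-tuple of orientations. We view it as a map $\sigma$ from ordered edges to $\{\pm1\}^r$ with $\sigma(y,x)=-\sigma(x,y)$. A \emph{kernel} $W$ assigns to each $(x,y)\in[n]^2$ a probability vector $(W_a(x,y))_{a\in\{\pm1\}^r}$, with $W_a(x,y)=W_{-a}(y,x)$. It is an \emph{$\eps$-model} of $\sigma$ if $\sum_a\cut{p^{-1}1_{\sigma=a}-W_a}\leq\eps$.

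For a partition $Q$ of $[n]$, let $W^{\sigma,Q}(x,y)$ be the distribution of $\sigma$ on the ordered edges from the class of $x$ to the class of $y$ (uniform if there are none). By the sparse regularity lemma of Kohayakawa and R\"odl~\cite{Ko}, for every $\eps$ there is $K$ such that a.a.s.\ every $\sigma$ has an $\eps$-model $W^{\sigma,Q}$ with $|Q|\leq K$.

We first penalize directed cycles instead of forbidding them. Fix $\lambda\in(0,1]$ and let $\kappa=1-(1-\lambda)2^{1-k}$. An oriented cycle has \emph{weight} $\Psi=\lambda/\kappa$ if it is directed, and $\Psi=1/\kappa$ otherwise. If $a_1,\dots,a_k$ are the signs read around it, then
\begin{equation}\label{eq:psi}
 \Psi=1-\theta\sum_S\prod_{i\in S}a_i,\qquad \theta=\frac{1-\lambda}{c_k+\lambda}\leq\frac1{c_k},
\end{equation}
where $S$ ranges over the $c_k$ nonempty even subsets of $[k]$. For $r=2$, let $\Psi$ be the product of the two weights.

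A \emph{$W$-random cycle} has independent uniform vertices $x_1,\dots,x_k$ and, given these, independent values $a_i$ with distribution $W(x_i,x_{i+1})$. Let $\Psi(W)$ be its mean weight. Let $1+U_a(x,y)$ be its mean weight when we prescribe $x_1=x$, $x_2=y$ and $a_1=a$. Put
\[
 I(W)=\E_{x,y}\sum_aW_a\log(2^rW_a),\qquad \Lambda(W)=I(W)-\frac dk\bigl(\Psi(W)-1\bigr).
\]
Finally, let $J(x,y)$ be the number of paths of length $k-1$ in $G$ between $x$ and $y$. Given $\sigma$, let $Y_a(x,y)$ be the product of the weights of the cycles that these paths form with an ordered edge $(x,y)$ of value $a$.

Recall that $m_2(T)$ is the maximum of $(e(T')-1)/(v(T')-2)$ over subgraphs $T'\subseteq T$ with at least three vertices, and that $T$ is \emph{strictly $2$-balanced} if only $T$ attains it. We use the counting lemma of Conlon, Gowers, Samotij and Schacht~\cite[Theorem~1.6]{CGSS}.

\begin{theorem}\label{thm:klr}
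Let $T$ be strictly $2$-balanced and $p\gg n^{-1/m_2(T)}$. For all $\delta,\gamma>0$ there is $\eps>0$ such that, for every $\eta>0$, the following holds a.a.s. Let $(V_v)_{v\in V(T)}$ be disjoint sets of the same size $n'\geq\eta n$. For each $uv\in E(T)$ take an $(\eps,p)$-regular subgraph of $G(n,p)[V_u,V_v]$, all with the same number $m'\geq\gamma pn'^2$ of edges. These subgraphs contain $(1\pm\delta)(m'/n'^2)^{e(T)}n'^{v(T)}$ copies of $T$ with each $v$ in $V_v$.
\end{theorem}

\begin{lemma}\label{lem:poisson}
Let $\pi_j=e^{-d}d^j/j!$. For all $j\geq0$ and $\delta>0$ there is $\eps>0$ such that a.a.s., for every $\sigma$, every $\eps$-model $W$ of $\sigma$ and every $a$,
\[
 \cut{1_{J=j}-\pi_j}\leq\delta\qquad\text{and}\qquad\cut{1_{J=j}Y_a-\pi_j(1+U_a)^j}\leq\delta.
\]
\end{lemma}

\begin{proof}
Let $T$ consist of $t$ internally disjoint paths of length $k-1$ with common ends. For $e\in E(T)$, let $F_e$ be a set of ordered edges of $G$ and let $W_e\colon[n]^2\to[0,1]$ satisfy $\cut{p^{-1}1_{F_e}-W_e}\leq\eps$. We claim that a.a.s., for all such choices, the number of embeddings of $T$ that send each $e$ into $F_e$ is
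\begin{equation}\label{eq:count}
 \Big(\E\prod_{uv\in E(T)}W_{uv}(x_u,x_v)\pm\delta'\Big)n^{v(T)}p^{e(T)},
\end{equation}
where $\delta'\to0$ as $\eps\to0$.

For $t=1$, replace the factors one at a time, using the bound on the degrees. For $t\geq2$, the graph $T$ is strictly $2$-balanced and $m_2(T)=\frac{t(k-1)-1}{t(k-2)}<\frac{k-1}{k-2}$, so Theorem~\ref{thm:klr} applies. Take a partition with many classes that is regular for all the $F_e$. Split each regular pair at random into regular subgraphs with $\lceil\gamma pn'^2\rceil$ edges and a smaller remainder, where $\gamma$ is small. Theorem~\ref{thm:klr} and the dense counting lemma give the lower bound in~\eqref{eq:count}. This bound also holds when some of the $F_e$ and $W_e$ are replaced by their complements. Since the total number of embeddings is a.a.s.\ $(1+o(1))n^{v(T)}p^{e(T)}$, the upper bound follows.

The expected number of paths of length $i$ between two given vertices is $O(1)$ for $i=k-1$ and $o(1)$ for $i<k-1$. Adding paths one at a time, we see that a.a.s.\ only $o(n^2)$ of the $t$-tuples of distinct paths of length $k-1$ with common ends fail to be internally disjoint.

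Now take sets $A,B$ of linear size (smaller ones are negligible) and a uniform pair $(x,y)\in A\times B$. Count the paths between $x$ and $y$ according to the sequence of values of $\sigma$ along them. By~\eqref{eq:count}, the joint factorial moments of these counts are close to those of the following experiment: take a Poisson$(d)$ number of independent sequences, each distributed as in a $W$-random cycle through $(x,y)$. Mixtures of Poisson laws with bounded means are determined by their moments. Hence, by compactness, the two laws are close in total variation when $\eps$ is small. This gives both estimates.
\end{proof}

The next result provides all our upper bounds in the window. Given sequences $\eps_n$ and $K_n$, an $\eps_n$-model of the form $W^{\sigma,Q}$ with $|Q|\leq K_n$ is called \emph{admissible} for $\sigma$.

\begin{lemma}\label{lem:first}
There are $\eps_n\to0$ and $K_n$ such that a.a.s., for $r\in\{1,2\}$, every $r$-orientation has an admissible model and
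\[
 \sum_\sigma\ \sum_{W\text{ admissible}}2^{-re(G)}e^{M\Lambda(W)}\prod_{C}\Psi(\sigma|_C)\leq e^{o(M)},
\]
where $C$ ranges over the cycles of $G$.
\end{lemma}

\begin{proof}
By a diagonal argument, it is enough to prove the following. For every $\delta>0$ there is $\eps>0$ such that, for $\eps_n=\eps$ and any constant $K_n=K$, the sum is at most $e^{O(\delta)M}$ with probability $1-O(\delta)$. Implied constants depend only on $k,d,\lambda$.

Take $L$ large in terms of $\delta$, and assign each edge a uniformly random round in $[L]$. Let $G_i\sim G(n,ip/L)$ consist of the first $i$ rounds, and put $d_i=d(i/L)^{k-1}$. Let $Y^i_a$ be $Y_a$ computed in $G_i$, redefined to be $1$ on pairs joined by more than $L$ paths. For a kernel $W$, put
\[
 \omega_W(\sigma)=\prod_{i=0}^{L-1}\ \prod_{e\in G_{i+1}\setminus G_i}\omega^i_{\sigma(e)}(e),\qquad\text{where }\ \omega^i_a=W_ae^{-d_iU_a}Y^i_a.
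\]
Call $\sigma$ \emph{$W$-tame} if $\sum_{e\notin G_i}(\sum_a\omega_a^i(e)-1)\leq\delta n^2$ for every $i<L$. The $i$th condition depends only on $G_i$ and $\sigma|_{G_i}$. Given $G_i$, the other pairs enter round $i+1$ independently with a common probability, which is at most $2p/L$. Using $1+x\leq e^x$ in each round, we get
\[
 \E\sum_{\sigma\ W\text{-tame}}\omega_W(\sigma)\leq e^{4\delta M}.
\]
There are only $K^nn^{O(K^2)}=e^{o(M)}$ possible kernels $W^{\sigma,Q}$. By Markov's inequality, it therefore suffices to show that, with probability $1-O(\delta)$, the graph $G$ has the following property. For each $\sigma$ and admissible $W$, with probability at least $1/2$ over the rounds, $\sigma$ is $W$-tame and $\omega_W(\sigma)$ is at least $e^{-O(\delta)M}$ times the corresponding term of the sum.

For tameness, take an $\eps'$-model $W'$ of $\sigma$, with $\eps'<\eps$ very small in terms of $K$ and $L$. By Chernoff's bound and a union bound over $4^n$ pairs of sets, $W'$ is a $2\eps'$-model of every $\sigma|_{G_i}$, $i\geq1$, with probability $1-o(1)$. The function $W_ae^{-d_iU_a}$ is constant on $K^2$ rectangles. So Lemma~\ref{lem:poisson}, applied to $G_i$, shows that the average of $\sum_a\omega^i_a$ is
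\[
 \E_{x,y}\sum_aW_ae^{d_i(U'_a-U_a)}+O(\delta),
\]
where $U'_a$ corresponds to $W'$. Now $1+U_a$ is a linear combination of compositions of $k-1\geq2$ of the operators $W_b$, and the operator norm of a function $|f|\leq1$ is at most $(4\cut f)^{1/4}$. Hence $\|U'_a-U_a\|=O(\eps^{1/4})$, and the average is $1+O(\delta)$ for small $\eps$. Taking $L$ larger and $\eps,\eps'$ smaller makes it at most $1+\delta$, so $\sigma$ is $W$-tame.

It remains to estimate $\omega_W(\sigma)$. Since $W=W^{\sigma,Q}$, the factors $W_a$ multiply to $2^{-re(G)}e^{MI(W)+o(M)}$. The average of the $d_i$ is $d/k+O(1/L)$. Thus, with probability $1-o(1)$, the exponents $d_iU_a$ add up to $(\frac dk(\Psi(W)-1)+O(\delta))M$. The factors $Y^i_a$ supply the weight of every cycle, except possibly those with two edges in the same round or with an edge in more than $L$ cycles. The expected number of exceptions is $O(M/L)$, so it is at most $\delta M$ with probability $1-\delta$. This event and those of Lemma~\ref{lem:poisson} do not depend on $\sigma$, and the required property follows.
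\end{proof}

\section{Avoiding directed cycles in the critical window}\label{sec:window}

Say that two edges are \emph{adjacent} if they lie in a common cycle. This defines distances between edges, and balls. Let $\T_d$ be the random graph grown from a root edge as follows. On each edge glue a Poisson$(d)$ number of cycles, each with $k-2$ new vertices, and repeat on the new edges. Give the vertices of $\T_d$ independent uniform labels in $[0,1]$, and give vertex $v$ of $G$ the label $v/n$. The following standard fact comes from the moment computation in Lemma~\ref{lem:poisson}, with no orientations involved.

\begin{fact}\label{fact:local}
For every $R$, the labelled ball of radius $R$ around a uniformly random edge of $G$ converges in distribution to the ball around the root of $\T_d$. In particular, if a random set of edges has expected size $o(M)$, then so does the set of edges within distance $R$ of it.
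\end{fact}

The \emph{free orientation} of $\T_d$ orients the root uniformly and then, moving outwards, completes each cycle uniformly in one of the $c_k$ ways that do not make it directed. A random orientation $\sigma$ of $G$ is \emph{rich} if
\begin{enumerate}[(i)]
\item its conditional entropy satisfies $\Ent(\sigma\mid G)\geq(\varphi(d)-o(1))M$, and
\item the convergence in Fact~\ref{fact:local} extends to $\sigma$ and the free orientation.
\end{enumerate}
We first construct a rich orientation and then make it valid.

For an orientation $\sigma$ of a graph $H$ on $[n]$, let $S_x=\sum_y\sigma(x,y)$ and
\[
 w(\sigma)=2^{-e(H)}\exp\Big(-\frac d{np}\sum_xS_x^2\Big)\prod_C\Psi(\sigma|_C),\qquad Z(H)=\sum_\sigma w(\sigma).
\]
The exponential factor suppresses rankings, which allows us to pass $c_k$. Brackets $\langle\cdot\rangle$ denote averages over independent $\sigma,\sigma'$ with law $w/Z$.

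For each pair $(\sigma,\sigma')$ fix an admissible model $W$. Let $m$, $m'$ and $q$ be the functions giving the means, under $W(x,y)$, of the first sign, the second sign and their product. Put $\rho=\|m\|^2+\|m'\|^2+\|q\|^2$ (and $\rho=0$ if there is no such model). The marginals of $W$ are admissible for $\sigma$ and $\sigma'$. We also write $m=W_{+}-W_{-}$ when $r=1$, and $\bar m(x)=\E_ym(x,y)$.

The next proof adapts the quadratic replica coupling of Guerra and Toninelli~\cite{GT}.

\begin{lemma}\label{lem:soft}
If $d<kc_k/2$, then $\E\log Z(G)=o(M)$ and $\E\langle\rho\rangle=o(1)$.
\end{lemma}

\begin{proof}
Put $b=d/(kc_k)<1/2$. For fixed $s\in(0,1]$ we work in $H=G(n,sp)$, without changing the definition of $w$. Section~\ref{sec:models} applies with $sp$, $ds^{k-1}$ and $sM$ in place of $p$, $d$ and $M$. Let $\Delta_n(s)=-M^{-1}\E\log Z(H)$. Constants $C$ depend only on $k,d,\lambda$.

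We first bound $\rho$ in terms of $\Delta_n$. Let $r=1$ and consider the mean of a monomial in~\eqref{eq:psi} on a $W$-random cycle. If $S\neq[k]$, it factorizes over the paths formed by $S$, so its absolute value is at most $\|\bar m\|^2$. If $S=[k]$, its absolute value is at most $\|m\|^2$. By Pinsker's inequality $I(W)\geq\|m\|^2/2$, and so
\[
 \Lambda(W)\geq(\tfrac12-b)\|m\|^2-sd\|\bar m\|^2.
\]
For an admissible model, $x\mapsto S_x/(np)$ is within $o(1)$ of $s\bar m$ in $L^2$. Hence $\frac d{np}\sum_xS_x^2=2ds^2M\|\bar m\|^2+o(M)$. Lemma~\ref{lem:first} and Jensen's inequality now give, a.a.s.,
\[
 \log Z+sM(\tfrac12-b)\langle\|m\|^2\rangle\leq o(M).
\]
For $r=2$, the monomials of $\Psi$ are indexed by pairs of even sets $S,S'$. The $c_k$ nonconstant ones with $S=S'$ have coefficient $\theta^2$ and mean at most $\|q\|^2$. If $S\neq S'$, then $|S\triangle S'|\geq2$, so the mean has absolute value at most $\|m\|^2+\|m'\|^2$. As $I(W)\geq\|q\|^2/2$, we get in the same way
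\[
 2\log Z+sM\big\langle(\tfrac12-b)\|q\|^2-C\|m\|^2-C\|m'\|^2\big\rangle\leq o(M).
\]
The variable $M^{-1}\log Z$ is bounded in $L^2$, so we may take expectations and obtain
\begin{equation}\label{eq:gap}
 s\,\E\langle\rho\rangle\leq C\Delta_n(s)+o(1).
\end{equation}

Next we bound $\Delta_n'$ in terms of $\rho$. Put $h_x=2dS_x/(np)$ and
\[
 \bar Y(x,y)=\frac12\sum_{a=\pm1}Y_a(x,y)e^{-a(h_x-h_y)}.
\]
Adding a non-edge $xy$ multiplies $Z$ by $e^{-2d/(np)}\langle\bar Y(x,y)\rangle$. The logarithm of this factor is at most $C(1+J(x,y)+(\deg x+\deg y)/(np))$ in absolute value, which is bounded in $L^2$. Therefore $\Delta_n'$ is uniformly bounded, and
\[
 \Delta_n'(s)=-\E\,\E_{x,y}\log\langle\bar Y(x,y)\rangle+o(1).
\]
Moreover, atypical graphs contribute $o(1)$, and the contribution of pairs with $J>L$ tends to $0$ as $L\to\infty$. Let $\bar Y'$ and $h'$ correspond to $\sigma'$. On pairs with $J=j$ we have $\bar Y\geq C^{-j-1}$. Since $-\log z\leq1-z+(1-z)^2/z$, on these pairs
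\begin{equation}\label{eq:log}
 -\log\langle\bar Y\rangle\leq\langle1-\bar Y\rangle+C^{j+1}\big\langle(\bar Y\bar Y'-1)-2(\bar Y-1)\big\rangle.
\end{equation}

The factors involving $h$ are products of a bounded function of $x$ and one of $y$. So Lemma~\ref{lem:poisson} gives, with $a=(a_1,a_2)$ uniform in $\{\pm1\}^2$,
\[
 \E_{x,y}1_{J=j}(\bar Y\bar Y'-1)=\pi_j\,\E_{x,y,a}\big[(1+U_a)^je^{-a_1(h_x-h_y)-a_2(h'_x-h'_y)}-1\big]+o(1).
\]
Every monomial of $\Psi-1$ involves at least two edges of the cycle. Hence $\|U_a\|^2\leq C\rho$ and $|\E_{x,y,a}U_a|\leq C\rho$. Also $\|h\|^2+\|h'\|^2\leq Cs^2\rho+o(1)$, and $\pi_j\leq sd^j/j!$ for $j\geq1$. Expand the bracket to second order. The terms linear in $h,h'$ average to zero, so the right-hand side has absolute value at most $sC^{j+1}\rho/j!+o(1)$. The same bound holds for $\bar Y-1$. Summing~\eqref{eq:log} over $j$, we get
\[
 \Delta_n'(s)\leq Cs\,\E\langle\rho\rangle+o(1).
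\]
By~\eqref{eq:gap} and Fatou's lemma, $\Delta=\limsup\Delta_n$ satisfies $0\leq\Delta(t)\leq C\int_0^t\Delta(s)\,ds$. Thus $\Delta=0$, and~\eqref{eq:gap} with $s=1$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rich}
If $d<kc_k/2$, then $G$ has a rich orientation.
\end{lemma}

\begin{proof}
Let $\sigma$ have law $w/Z$. If $G$ has $N$ cycles, then $w\leq2^{-e(G)}\kappa^{-N}$. Since $\kappa\geq1-2^{1-k}$, Lemma~\ref{lem:soft} gives~(i).

Let $T$ be a possible ball of $\T_d$. We show that, on all but $o(M)$ copies of $T$ in expectation, the law of $\sigma$ given $G$ is within $o(1)$ of the law proportional to $\prod_{C\subseteq T}\Psi$. Since $n^{v(T)}p^{e(T)}=\Theta(M)$, it is equivalent to prove this, in probability, for a copy of $T$ added to $G$ on random vertices.

A.a.s.\ no two of these vertices are joined in $G$ by a path of length less than $k-1$. Then each new cycle either lies in $T$ or uses exactly one edge of $T$. So the probability of an orientation $(a_e)$ of $T$ is proportional to
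\[
 (1+o(1))\prod_{C\subseteq T}\Psi(a|_C)\cdot\Big\langle\prod_{e\in E(T)}\widetilde Y_{a_e}(e)\Big\rangle,\qquad\widetilde Y_a(x,y)=Y_a(x,y)e^{-a(h_x-h_y)},
\]
with brackets taken in $G$. Redefine $\widetilde Y_a$ to be $1$ where $J>L$. For large $L$, this affects the placement of $T$ with arbitrarily small probability. When $\rho=o(1)$, Lemma~\ref{lem:poisson} shows that $\widetilde Y_a$ and $\widetilde Y_a\widetilde Y'_a$ are within $o(1)$ of $1$ in cut norm. By Lemma~\ref{lem:soft} and the dense counting lemma, the first two moments of the bracket tend to $1$. So the bracket tends to $1$ in probability, as required.

Letting $\lambda\to0$ sufficiently slowly with $n$, we obtain~(ii) and keep~(i).
\end{proof}

Let $c_k^*$ be the solution of $d(1-e^{-d})^{k-2}=c_k$. Then $c_k<c_k^*<\frac43c_k<kc_k/2$. For instance, $c_3^*\approx3.136$.

\begin{lemma}\label{lem:repair}
If $d<c_k^*$, then $G$ has a rich orientation that is always valid.
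\end{lemma}

\begin{proof}
Let $\sigma$ be rich. The \emph{top} of an edge or cycle is its largest vertex. Call a cycle \emph{essential} if each of its edges lies in another cycle. For $x=1,\dots,n$ in turn, while some essential cycle with top $x$ is directed, reverse its edge that leaves $x$. No edge is reversed twice, and a reversal does not affect cycles with a smaller top. So in the end no essential cycle is directed. In each remaining directed cycle, reverse an edge that lies in no other cycle. The result is valid.

It suffices to show that the first stage reverses $o(M)$ edges in expectation. Indeed, by Fact~\ref{fact:local} the second stage then does too. Reversing $o(M)$ edges costs $o(M)$ entropy and preserves~(ii).

Suppose that $e_0$ is reversed because of a cycle $C_1$ with top $x$. Unless $C_1$ is directed in $\sigma$, some edge $e_1$ of $C_1$ was reversed earlier. If $e_1$ can be chosen to avoid $x$, do so and call the step a \emph{drop}. Otherwise call it \emph{level}. In a level step, $e_1$ is the other edge of $C_1$ at $x$, and reversing $e_1$ alone in $\sigma$ makes $C_1$ directed.

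Now repeat with $e_1$ and the cycle $C_2$ that caused its reversal. After a drop $C_2\neq C_1$, because the tops differ. After a level step $C_2\neq C_1$ as well, because both $e_0$ and $e_1$ left $x$ when $e_1$ was reversed. Hence the probability that a random edge is reversed is at most $o(1)$ plus the expected number of such chains of $L$ steps moving outwards from the root of the freely oriented $\T_d$.

To count these chains, specify which end of each edge is to be its top, and ignore the labels for now. A level step requires one particular completion of the cycle, and each of its other $k-2$ edges must carry a further cycle. The expected number of level steps from an edge is therefore at most
\[
 \beta=d(1-e^{-d})^{k-2}/c_k<1.
\]
The expected number of drops is at most $2kd$. In a chain with $j$ drops, $j+1$ specified vertices must have decreasing labels, which has probability at most $1/j!$. So the expected number of chains is at most
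\[
 2\sum_j\binom Lj\frac{\beta^{L-j}(2kd)^j}{j!}\leq2\beta^L\exp\big(2\sqrt{2kdL/\beta}\big),
\]
which tends to $0$ as $L\to\infty$.
\end{proof}

Above $c_k$ we can do better than $\varphi(d)$. The edges at a vertex behave like the spins of a ferromagnetic Ising model, and we exploit this through the Fortuin--Kasteleyn expansion~\cite{FK}.

\begin{lemma}\label{lem:excess}
If $c_k<d<c_k^*$, then $\liminf M^{-1}\E\log D_k(G)>\varphi(d)$.
\end{lemma}

\begin{proof}
Choose $\delta$ small, then $R$ large, and then $\gamma$ small. Let $X$ consist of the last $\lfloor\gamma n\rfloor$ vertices, and put $G_0=G-X$ and $d_0=d(1-\gamma)^{k-2}$. Let $\sigma$ be given by Lemma~\ref{lem:repair} for $G_0$, independently of the edges that meet $X$.

Define a multigraph $\Gamma$ whose vertices are the edges of $G$ that meet $X$. Its edges are the cycles that meet $X$, each joining its two edges at its top. Counting expected numbers of edges and cycles gives
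\begin{equation}\label{eq:split}
 \Ent(\sigma\mid G_0)+\E\big[v(\Gamma)\log2+e(\Gamma)\log(1-2^{1-k})\big]\geq(\varphi(d)-o(1))M.
\end{equation}

For an edge $e$ of $G_0$, let $\mu_e$ be the mean sign of $e$ among the valid orientations of $G_0$ that agree with $\sigma$ at distance at least $R$ from $e$ in $G_0$. By~(ii) and Proposition~\ref{prop:tree}, the expected proportion of edges with $|\mu_e|>\delta$ is at most $\delta$, for a choice of $R$ independent of $\gamma$.

A cycle that meets $X$ is \emph{clean} if its ball of radius $2R+2$ is glued together as in $\T_d$ and contains just one vertex of $X$. It is \emph{good} if, in addition, $|\mu_e|\leq\delta$ for each of its $k-2$ edges $e$ in $G_0$. By Fact~\ref{fact:local}, the expected number of edges of $\Gamma$ that are not clean is $O_R(\gamma^2M)$. Given a typical $G_0$, each of its edges lies in $O(\gamma)$ clean cycles in expectation. So the number $B$ of edges of $\Gamma$ that are not good satisfies
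\begin{equation}\label{eq:bad}
 \E B\leq\big(O(\delta)+O_R(\gamma)\big)\gamma M.
\end{equation}

Mark the edges of $G_0$ that lie in clean cycles. Each lies in only one, and any two are at distance more than $2R$ in $G_0$. Resample $\sigma$, uniformly subject to validity, on the edges at distance less than $R$ from a marked edge. The marked edges receive independent signs with means $\mu_e$. Let $g(\sigma)$ be the expected number of valid extensions to $G$ after this resampling. Summing $g$ over all valid orientations of $G_0$ gives $D_k(G)$. Hence, by Jensen's inequality,
\begin{equation}\label{eq:gibbs}
 \E\log D_k(G)\geq\Ent(\sigma\mid G_0)+\E\log g(\sigma).
\end{equation}

An extension assigns a spin to each vertex of $\Gamma$, according to whether that edge enters or leaves its top. A cycle whose two spins agree is not directed. Good cycles whose spins differ are directed independently, each with probability at most $\alpha=((1+\delta)/2)^{k-2}$. Let $\Gamma_\alpha$ keep each edge of $\Gamma$ with probability $\alpha$, and write $\operatorname{comp}$ for the number of components. Then
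\[
 g(\sigma)\geq\sum_{\tau\in\{\pm1\}^{V(\Gamma)}}\ \prod_{uv\text{ good}}\big(1-\alpha+\alpha1_{\tau_u=\tau_v}\big)\prod_{uv\text{ not good}}1_{\tau_u=\tau_v}\geq2^{-B}\,\E\,2^{\operatorname{comp}(\Gamma_\alpha)}.
\]
Let $\operatorname{rk}=e-v+\operatorname{comp}$ be the cycle rank, and put $\alpha'=\alpha/(2-\alpha)\geq1/c_k$. We have
\[
 \E\,2^{\operatorname{comp}(\Gamma_\alpha)}=2^{v(\Gamma)}(1-\alpha/2)^{e(\Gamma)}\,\E\,2^{\operatorname{rk}(\Gamma_{\alpha'})}.
\]
The cycle rank is monotone and $\alpha/2=2^{1-k}+O(\delta)$. So Jensen's inequality and \eqref{eq:split}--\eqref{eq:gibbs} yield
\[
 \E\log D_k(G)\geq\varphi(d)M+\E\operatorname{rk}(\Gamma_{1/c_k})\log2-\big(O(\delta)+O_R(\gamma)\big)\gamma M.
\]

Finally, restrict $\Gamma$ to the edges and cycles with exactly one vertex in $X$. This leaves about $2\gamma(1-\gamma)M$ vertices. By Fact~\ref{fact:local}, this part of $\Gamma_{1/c_k}$ has the same local limit as $G(N,c/N)$, where $c=d_0/c_k$. The limiting cycle rank per vertex is also the same, because $\operatorname{comp}$ is the sum over vertices of the reciprocal of the size of their component. As $c$ stays bounded away from $1$ for small $\gamma$, the giant component of $G(N,c/N)$ has cycle rank $\Omega(N)$ (see~\cite{JLR}). Thus $\E\operatorname{rk}(\Gamma_{1/c_k})=\Omega(\gamma M)$, with a constant depending only on $k$ and $d$, and the lemma follows.
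\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:main}
Let $k\geq3$, let $n^{k-2}p^{k-1}\to d>0$, and put $G=G(n,p)$ and $M=pn^2/2$.
\begin{enumerate}[(a)]
\item If $d\leq2^{k-1}-1$, then a.a.s.\ $\log D_k(G)=(\varphi(d)+o(1))M$. Furthermore, for every $\eta>0$, a.a.s.\ all but an $e^{-\Omega(M)}$ proportion of the valid orientations have bias at most $\eta$.
\item If $2^{k-1}-1<d<c_k^*$, then there is $\eta>0$ such that a.a.s.
\[
 \varphi(d)+\eta\leq\frac{\log D_k(G)}M\leq\varphi(d)+\frac34\Big(\frac d{c_k}-1\Big)^2+o(1),
\]
and all but an $e^{-\Omega(M)}$ proportion of the valid orientations have bias at least $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
A new vertex can always be made a sink, so $D_k(G-x)\leq D_k(G)\leq2^{\deg x}D_k(G-x)$. By the Efron--Stein inequality with vertex exposure, $\log D_k(G)$ has variance $O(n^3p^2)=o(M^2)$. The lower bounds therefore follow from Lemmas~\ref{lem:repair} and~\ref{lem:excess}.

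Fix $\delta>0$ and take $\lambda$ small. Choose an admissible model $W_\sigma$ for each $\sigma$. Lemma~\ref{lem:first} with $r=1$ gives, a.a.s.,
\begin{equation}\label{eq:upper}
 \sum_{\sigma\text{ valid}}e^{M\Lambda(W_\sigma)}\leq e^{(\varphi(d)+\delta)M}.
\end{equation}
Since $m$ is antisymmetric, monomials of odd degree have mean zero, and so $\Psi(W)-1=\theta\big(1-\E\prod_i(1+m(x_i,x_{i+1}))\big)$. By Proposition~\ref{prop:trace}, this is at most $k\|m\|^2/(2c_k)$. The Taylor series of the entropy gives $I(W)\geq\|m\|^2/2+\|m\|^4/12$. Hence
\begin{equation}\label{eq:landau}
 \Lambda(W)\geq\frac12\Big(1-\frac d{c_k}\Big)\|m\|^2+\frac{\|m\|^4}{12}.
\end{equation}
Minimizing over $\|m\|$ and letting $\delta\to0$ proves both upper bounds.

Extend $\sigma$ by zero to non-edges. Its bias tends to $0$ if and only if $\cut{\sigma/p}$ does. In one direction, cut a linear order into many equal intervals. In the other, large cut norm gives disjoint sets $A,B$ with a large excess of edges from $A$ to $B$. Place $A$ immediately before $B$, order each of $A$, $B$ and the rest at random, and put the rest first or last at random. The expected excess of forward edges is then large.

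Now $\cut{\sigma/p}=\cut m+o(1)$ and $\cut m\leq\|m\|$. In case~(a), \eqref{eq:landau} shows that $\Lambda(W_\sigma)$ is at least a positive constant, independent of $\delta$, when the bias exceeds $\eta$. In case~(b), the dense counting lemma gives $\Lambda(W_\sigma)\geq-O(\cut m)$, uniformly in $\lambda$. In both cases, comparing~\eqref{eq:upper} with the lower bound on $D_k(G)$ proves the statement about the bias.
\end{proof}

\section{Avoiding directed cycles in denser random graphs}\label{sec:dense}

In this section $\ell=k-2$ and $n^{-\ell/(\ell+1)}\leq p\leq1$, and constants depend only on $k$. As in~\cite{CKMM}, we add one vertex at a time. The first lemma uses the deletion argument of R\"odl and Ruci\'nski~\cite{RR}.

\begin{lemma}\label{lem:pseudo}
There are $K_0,c_0>0$ such that a.a.s.\ $G=G(n,p)$ has the following properties.
\begin{enumerate}[(a)]
\item If $|U|=u\geq K_0p^{-1}\log n$, then in every orientation of $G[U]$ at least $c_0u\min\{u,(pu)^\ell\}$ ordered pairs are joined by a directed path of length $\ell$.
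\item Any sets $S,T$ are joined by at most $K_0(p|S||T|+(|S|+|T|)\log n)$ ordered edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Chernoff's bound and a union bound give~(b). They also show that every set of $z\geq K_0\log n/(2kp)$ vertices spans at least $pz^2/4$ edges.

Fix $U$. The expected number of ordered pairs of paths of length $\ell$ in $G[U]$ with the same ends, equal paths included, is at most $\mu=Cu(pu)^\ell(1+(pu)^\ell/u)$. Let $j=\lfloor\eta pu^2\rfloor$ with $\eta$ small. Suppose that more than $2\mu$ such pairs remain after any deletion of $2\ell j$ edges. Then there are at least $(2\mu)^j$ sequences of $j$ mutually edge-disjoint pairs, while their expected number is at most $\mu^j$. This has probability at most $2^{-j}\leq n^{-2u}$ if $K_0$ is large. So a.a.s., for every $U$, we can delete $2\ell j$ edges and leave at most $2\mu$ pairs.

After the deletion, any $\lceil u/2k\rceil$ vertices still span at least $pu^2/(32k^2)$ edges. Hence, in any orientation and any $U'\subseteq U$, fewer than $u/2k$ vertices of $U'$ have fewer than $pu/(32k)$ out-neighbours in $U'$. Remove such vertices $\ell$ times in succession. At least $u/2$ vertices survive, and each starts $\Omega((pu)^\ell)$ directed paths of length $\ell$. The Cauchy--Schwarz inequality now gives~(a).
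\end{proof}

\begin{lemma}\label{lem:extend}
Fix a valid orientation of a graph on at most $n$ vertices that satisfies (a) and (b). Join a new vertex to a $p$-random set $N$. The expected number of valid extensions is $\exp(O(p^{-1/\ell}+\log n))$.
\end{lemma}

\begin{proof}
Let $\vec L$ have an arc from $v$ to $w$ when there is a directed path of length $\ell$ from $v$ to $w$. Neighbours below refer to $\vec L$. In a valid extension, the set of vertices to which the new vertex points is \emph{closed}: no arc of $\vec L[N]$ leaves it. Let $F(u)$ be the maximum, over $|U|\leq u$, of the expected number of closed sets of $\vec L[U\cap N]$.

Take constants $c_2\ll c_1\ll c_0$ and then $K$ large, and put $u_0=\lceil K(p^{-1/\ell}+\log n)/p\rceil$. Clearly $F(u_0)\leq(1+p)^{u_0}$. For $u>u_0$, let $s=\lfloor c_1\min\{u,(pu)^\ell\}\rfloor$ and
\[
 t=t(u)=\begin{cases}s&\text{if }k\geq4,\\ \lceil c_2\min\{u,\ (pu)^2/\log n,\ p^3u^2\}\rceil&\text{if }k=3.\end{cases}
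\]
We claim that $F(u)\leq3F(u-t)$ whenever $F(u)$ is attained by a set $U$ of size exactly $u$. By~(a), in any $U'\subseteq U$ fewer than $u/10$ vertices have fewer than $s$ out-neighbours in $U'$. The same holds for in-neighbours.

For $k\geq4$, take $v\in U$ with at least $s$ out-neighbours and $s$ in-neighbours in $U$. Suppose that $v\in N$. A closed set that contains $v$ contains its out-neighbours in $N$, and one that omits $v$ omits its in-neighbours. Thus $F(u)\leq(1-p)F(u)+2pF(u-t)$, which proves the claim.

For $k=3$, we use the degree property twice in each direction. This gives $v$ with a set $S$ of $s$ out-neighbours, each having at least $s$ out-neighbours in $U$, and with the analogous property for in-neighbours. Start with $T=\emptyset$. While $|T|<t$, property~(b) shows that fewer than $s/2$ vertices of $S$ have $s/2$ neighbours in $T$. So we can repeat the following $\lfloor s/2\rfloor$ times, stopping if $|T|\geq t$. Pick an untested vertex of $S$ with at least $s/2$ out-neighbours in $U\setminus T$, test whether it lies in $N$, and if so add these out-neighbours to $T$.

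Since $ps$ is large and $t\leq ps^2/8$, we reach $|T|\geq t$ with probability at least $3/4$. A closed set that contains $v$ contains $N\cap(S\cup T)$, and $N$ is still $p$-random outside $\{v\}\cup S\cup T$. Closed sets that omit $v$ are treated symmetrically. Therefore
\[
 F(u)\leq(1-p)F(u)+2p\big(\tfrac14F(u)+\tfrac34F(u-t)\big),
\]
which again proves the claim.

As $t(u)$ is nondecreasing, iterating the claim gives
\[
 \log F(n)\leq pu_0+\Big(1+\sum_{u_0<u\leq n}\frac1{t(u)}\Big)\log3.
\]
The sum is $O(\log n+p^{-\ell}u_0^{1-\ell})$ for $k\geq4$, and $O(\log n+(\log n+1/p)/(p^2u_0))$ for $k=3$. Both are $O(p^{-1/\ell}+\log n)$.
\end{proof}

\begin{theorem}\label{thm:order}
Let $k\geq3$ and $n^{-(k-2)/(k-1)}\leq p\leq1$. Then a.a.s.
\[
 \log D_k(G(n,p))=\Theta\bigl(np^{-1/(k-2)}+n\log n\bigr).
\]
\end{theorem}

\begin{proof}
Properties (a) and (b) pass to induced subgraphs. By Lemma~\ref{lem:extend} and induction on the number of vertices, the expectation of $D_k(G)$ on the event that they hold is $\exp(O(np^{-1/\ell}+n\log n))$. Markov's inequality gives the upper bound.

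An acyclic orientation has at least $j+1$ acyclic extensions to a new vertex of degree $j$. A.a.s.\ each of the last $n/2$ vertices has at least $np/4$ earlier neighbours, so $\log D_k(G)=\Omega(n\log n)$. If $p^{-1/\ell}\geq\log n$, split the vertices into blocks of size $z=\lfloor p^{-1-1/\ell}\rfloor$ and a remainder, and orient the edges between blocks forwards. By Theorem~\ref{thm:main}(a) with $d=1$, a.a.s.\ most blocks have $e^{\Omega(pz^2)}$ valid orientations. Hence $\log D_k(G)=\Omega(npz)=\Omega(np^{-1/\ell})$.
\end{proof}

\section{Final remarks and open problems}\label{sec:open}

Theorem~\ref{thm:main} locates the transition, but part~(b) covers only a short interval above it. The main restriction comes from Lemma~\ref{lem:repair}. Formula~\eqref{eq:formula} also fails for large $d$, since then $\varphi(d)<0$. We have not settled the values in between.

\begin{problem}
Determine whether $\log D_k(G(n,p))/M$ converges, to a limit larger than $\varphi(d)$, for every $d>2^{k-1}-1$.
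\end{problem}

\begin{problem}
Determine whether $\log D_k(G(n,p))$ is asymptotic to a constant times $np^{-1/(k-2)}$ when $n^{-(k-2)/(k-1)}\ll p\ll(\log n)^{2-k}$.
\end{problem}

For $k=3$, forbidding the directed cycle is the same as forbidding the strongly connected tournaments, or the non-transitive ones. For larger orders these families are studied in~\cite{BHM,CKMM}.

\begin{problem}
Locate the corresponding transition for each of these two families when $k\geq4$.
\end{problem}

\appendix
\section{Two calculations}

The first calculation uses the spectral approach to cycles in tournaments (see~\cite{GKLV}).

\begin{proposition}\label{prop:trace}
If $k\geq3$ and $m\colon[n]^2\to[-1,1]$ is antisymmetric, then
\[
 \E\prod_{i\in\mathbb Z_k}\bigl(1+m(x_i,x_{i+1})\bigr)\geq1-\frac k2\|m\|^2.
\]
\end{proposition}

\begin{proof}
For $k=3$ the left-hand side is $1-3\|\bar m\|^2$. The function $\bar m(x)-\bar m(y)$ is an orthogonal projection of $m$, so $2\|\bar m\|^2\leq\|m\|^2$.

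For $k\geq4$ we may assume that $\|m\|^2\leq1/2$. The left-hand side is $\operatorname{tr}A^k$, where $A_{xy}=(1+m(x,y))/n$. The matrix $A$ is nonnegative, $A+A^T$ is positive semidefinite, $\operatorname{tr}A=1$ and $\operatorname{tr}A^2=1-\|m\|^2$. Let $1-u$ be its Perron eigenvalue, and let $z_j=\xi_j+\mathrm i\zeta_j$ be the others. Then $0\leq\xi_j\leq1-u$ and $\sum\xi_j=u$. Thus $\operatorname{tr}A^2\leq1-u$, so $u\leq1/2$. Moreover,
\[
 \|m\|^2=1-(1-u)^2-\sum\xi_j^2+\sum\zeta_j^2\geq2u(1-u)+\sum\zeta_j^2.
\]
Non-real eigenvalues come in conjugate pairs, so they have $\xi_j\leq1/4$ and $\zeta_j^2\leq1/4$. Taylor's theorem in $\zeta_j$ gives
\[
 \operatorname{Re}z_j^k\geq-\binom k2(5/16)^{(k-2)/2}\zeta_j^2\geq-\frac k2\zeta_j^2,
\]
and this is trivial for real $z_j$. Finally, $(1-u)^4\geq1-4u(1-u)$ for $u\leq1/2$, so Bernoulli's inequality gives $(1-u)^k\geq1-ku(1-u)$. Adding these estimates finishes the proof.
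\end{proof}

The second is a non-reconstruction estimate, in the manner of~\cite{EKPS,GP}.

\begin{proposition}\label{prop:tree}
In the free orientation of $\T_d$, let $\mu$ be the conditional mean sign of the root, given $\T_d$ and the signs at distance $R$. Then $x_R=\E\mu^2$ tends to $0$ as $R\to\infty$, uniformly for $d\leq\frac43c_k$.
\end{proposition}

\begin{proof}
Write $x=x_R$. Let $g$ be the mean square of the conditional mean of the root when we observe the signs at distance $R+1$ beyond a single cycle on the root. The orientation of this branch is obtained from independent free orientations on the edges of the cycle by conditioning the cycle not to be directed. Let $z_1,\dots,z_{k-1}$ be the conditional means of the other edges before this conditioning. They are independent and symmetric, with $\E z_i^2=x$. With $\alpha_\pm=\prod_i\frac{1\pm z_i}2$, Bayes' rule gives
\[
 g=\E\frac{(\alpha_+-\alpha_-)^2}{2(1-2^{1-k})(2-\alpha_+-\alpha_-)}.
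\]
For $k=3$, averaging over signs gives
\[
 g=\E\frac{3(z_1^2+z_2^2)+2z_1^2z_2^2}{3(9-z_1^2z_2^2)}\leq\E\frac{z_1^2+z_2^2+z_1^2z_2^2}9=\frac{2x+x^2}9.
\]
For $k\geq4$, the bound $\alpha_++\alpha_-\leq1$ gives $c_kg\leq2^{1-k}((1+x)^{k-1}-(1-x)^{k-1})$. This polynomial has no constant term, its coefficients are nonnegative and sum to $1$, and the coefficient of $x$ is at most $3/4$. In both cases $c_kg\leq(3x+x^2)/4$, and so $dg\leq x+x^2/3$.

Suppose that two conditionally independent observations give the root the symmetric conditional means $z$ and $z'$. Their joint law has density $1+zz'$ with respect to the product law, and together they give the mean $z''=(z+z')/(1+zz')$. Using $1/(1+y)\geq1-y$ and symmetry, we get
\[
 1-\E z''^2=\E_{\rm product}\frac{(1-z^2)(1-z'^2)}{1+zz'}\geq(1-\E z^2)(1-\E z'^2).
\]
The root has Poisson$(d)$ branches, so $x_{R+1}\leq1-e^{-dg}\leq1-e^{-x-x^2/3}$. This function is increasing and smaller than $x$ on $(0,1]$, so its iterates tend to $0$.
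\end{proof}

\end{document}
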